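\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Gr}{\mathsf{Gr}}
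\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Generators for quiver Coulomb branches via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weekes' theorem that the quantized Coulomb branch of a quiver gauge theory is a truncated shifted Yangian: at $\hbar=1$ for every simple quiver, and over $\CC[\hbar]$ in finite ADE type. Both statements follow from one identity between difference operators, which computes a twisted commutator of two minuscule monopole operators as a residue. The proof needs no Iwahori or nilHecke algebras, no shuffle algebras and no affine Grassmannian slices, and it does not assume the case of a dominant shift.
\end{abstract}

\maketitle

\section{Introduction}

To a complex reductive group $\bG$ and a representation $\bN$, Braverman, Finkelberg and Nakajima attach a graded convolution algebra $\cA$ over $\CC[\hbar]$, which quantizes the Coulomb branch of the corresponding $3d$ $\mathcal N=4$ gauge theory \cite{BFN1}. This algebra is defined as a homology group. In order to recognize it as a known algebra, one has to prove that certain explicit classes generate it.

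We consider this problem for quiver gauge theories. Fix a finite simple quiver $Q$ with vertex set $I$, so that there are no loops and any two vertices are joined by at most one arrow. For finite-dimensional $I$--graded vector spaces $V$ and $W$, put
\[
\bG=\prod_{i\in I}\GL(V_i),\qquad
\bN=\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_{i\in I}\Hom(W_i,V_i).
\]
These data also determine coweights $\lambda=\sum_i(\dim W_i)\varpi_i$ and $\mu=\lambda-\sum_i(\dim V_i)\alpha_i$ for the Kac--Moody algebra of $Q$, and hence a truncated shifted Yangian $Y^\lambda_\mu$ \cite{KWWY,BFN2,KTWWY}. In finite type $Y_\mu^\lambda$ carries a PBW filtration, with Rees algebra $\bY_\mu^\lambda$. Our purpose is to give a simpler proof of the main theorem of \cite{W}.

\begin{TheoremA}[Weekes]\label{thm A}
\leavevmode
\begin{enumerate}
\item[(a)] For every simple quiver $Q$ and all $V,W$, we have $Y_\mu^\lambda\cong\cA_{\hbar=1}$.
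\item[(b)] If $Q$ has finite ADE type, then $\bY_\mu^\lambda\cong\cA$ as graded $\CC[\hbar]$--algebras, with no condition on $\mu$.
\end{enumerate}
\end{TheoremA}

As in \cite{W}, the flavour parameters are kept as polynomial variables throughout.

\subsection{The approach}
The algebra $\cA$ embeds in a ring $\sD$ of difference operators, in which $\hbar$ is invertible. Write $\{y,y'\}=\hbar^{-1}[y,y']$ for $y,y'\in\sD$. The generators of the Yangian correspond to symmetric polynomials, which form a subring $\Lambda_\Omega\subset\cA$, and to first-order operators $\sE_i(g)$ and $\sF_i(g)$, where $g$ is a polynomial in one variable. Both parts of Theorem \ref{thm A} follow at once from the next statement.

\begin{TheoremA}\label{thm B}
Let $\cB\subset\sD$ be a subalgebra which is closed under $\{\ ,\ \}$ and contains $\Lambda_\Omega$ and all $\sE_i(g),\sF_i(g)$. If $\hbar^{-1}\in\cB$, or if $Q$ has finite ADE type, then $\cA\subset\cB$.
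\end{TheoremA}

A leading term argument reduces this to showing that $\cB$ contains the minuscule monopole operators. We build these by adding one coordinate to the coweight at a time. Lemma \ref{lem: residue} says that a twisted commutator of $\sF_i(g)$ with an undressed minuscule operator is again minuscule, and that its dressing is the sum of the residues of $g(x)\phi(x)$ for an explicit rational function $\phi$. We must then see that these dressings generate the unit ideal. In finite type, positivity of the Cartan matrix provides a vertex $i$ for which $\phi$ has negative degree, and one of the dressings is $\pm1$. For an arbitrary quiver and $\hbar\neq0$, we can always choose $i$ so that $\phi$ has a pole, and so the dressings have no common zero.

We take from the literature the localization formula for $\cA$ (Theorem \ref{thm: BFN}), the map from the shifted Yangian to $\cA$, and the commutativity of the associated graded of the shifted Yangian (Section \ref{sec: Yangians}). Everything else is proved below.

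\subsection{Relation to earlier work}
Weekes proves part (a) in \cite{W} by way of two further convolution algebras, an Iwahori version and an abelian version of $\cA$. The Iwahori algebra is a matrix algebra over $\cA$, and the nilHecke algebra is used to carry generators among the three. He proves part (b) by a separate argument, reducing it through shift homomorphisms to the case of dominant $\mu$. That case is \cite[Corollary B.28]{BFN2}, which rests on the identification of the Coulomb branch with an affine Grassmannian slice. The same route to (b) is followed in \cite{NW} for quivers with symmetrizers. Here Lemma \ref{lem: residue} and Proposition \ref{prop: induction} replace all of these steps. We do not use or reprove the results of \cite{W} on the Iwahori algebra and on KLR diagrams.

More recently, Muthiah and Weekes \cite{MW} have extended the techniques of \cite{W} to quantized zastava spaces for arbitrary quivers. Jindal and Negu\c{t} \cite{JN} map a shifted double of the loop-nilpotent cohomological Hall algebra onto $\cA$. They describe this Hall algebra by wheel conditions, prove that it is spherically generated after localization by passing to a trigonometric shuffle algebra, and identify it with half of a Yangian in ADE type. These papers prove much more than Theorem \ref{thm A}, and our argument is independent of them.

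Several of our ingredients have earlier sources. Generation by minuscules (Proposition \ref{prop: minuscules}) is known: see \cite[Remark 6.7 and Proposition 6.8]{BFN1}, \cite[Section 4.3]{BDG}, the proof of \cite[Theorem 4.29]{FT}, and \cite[Proposition 3.1]{W}. We write out a version of the standard argument. The idea of combining the Nullstellensatz with a coordinate of maximal real part is Weekes', who applies it to the abelian theory in \cite[Proposition 3.5]{W}. The functions $\zeta_{ij}$ below are a form of the usual shuffle kernels, whose connection with difference operators is developed in \cite{FT,T}. Finally, in the $q$--difference setting with one vertex, Di Francesco and Kedem \cite{DFK} express the higher minuscule operators as iterated $q$--commutators of first-order ones. This is the closest precedent we know for Lemma \ref{lem: residue}.

\subsection{Notation}
Write $i\sim j$ if $i\to j$ or $j\to i$. Let $\Omega=\{(i,r):i\in I,\ 1\le r\le\dim V_i\}$. The \emph{colour} of $a=(i,r)$ is $\bar a=i$, and for $S\subset\Omega$ we let $S_i$ be the set of elements of $S$ of colour $i$. The Weyl group $\Sigma$ of $\bG$ is the group of colour-preserving permutations of $\Omega$. The coweight lattice is $\ZZ^\Omega$, with its standard basis $\eps_a$, dot product and norm. We set $\eps_S=\sum_{a\in S}\eps_a$, and write $\Sigma_\nu$ for the stabilizer of $\nu\in\ZZ^\Omega$.

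Let $\bF$ be a maximal torus of $\prod_i\GL(W_i)$, with equivariant parameters $z_1,\dots,z_N$, where $z_k$ belongs to the vertex $i_k$. Put
\[
R=\CC[\hbar,z_1,\dots,z_N],\qquad P=R[w_a:a\in\Omega].
\]
The roots of $\bG$ are the $w_a-w_b$ with $a\neq b$ and $\bar a=\bar b$. The weights of $\bN$ are the $w_b-w_a$ with $\bar a\to\bar b$ and the $w_a-z_k$ with $\bar a=i_k$. They pair with coweights by $\langle w_a,\nu\rangle=\nu_a$ and $\langle z_k,\nu\rangle=0$.

For $S\subset\Omega$, let $\Lambda_S\subset R[w_a:a\in S]$ be the ring of polynomials which are symmetric in the variables of each colour. It is generated over $R$ by the power sums $\sum_{a\in S_i}w_a^k$. In particular $\Lambda_\Omega=P^\Sigma=H^*_{\bG\times\bF\times\CC^\times}(pt)$.

\section{Quantized Coulomb branches and difference operators}

In this section we fix formulas for monopole operators, and state what we need from \cite{BFN1,BFN2}.

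\subsection{Difference operators}
Let $\sD=\bigoplus_{\nu\in\ZZ^\Omega}\operatorname{Frac}(P)\,\su^\nu$ be the $R$--algebra in which $\su^\nu\su^{\nu'}=\su^{\nu+\nu'}$ and $\su^\nu w_a=(w_a+\nu_a\hbar)\su^\nu$. The group $\Sigma$ acts on $\sD$ by permuting indices. The \textbf{leading part} of a nonzero element $\sum c_\nu\su^\nu$ is the sum of those nonzero terms for which $\|\nu\|$ is largest.

For $\nu\in\ZZ^\Omega$ and $f\in P^{\Sigma_\nu}$, define
\begin{equation}\label{eq: m}
m_\nu=\frac{\prod_\chi\prod_{\langle\chi,\nu\rangle\le k<0}\big(\chi+(k+\tfrac12)\hbar\big)}
{\prod_\alpha\prod_{0\le k<\langle\alpha,\nu\rangle}(\alpha+k\hbar)}\;\su^\nu,
\qquad
M_\nu(f)=\sum_{\sigma\in\Sigma/\Sigma_\nu}\sigma(f\,m_\nu),
\end{equation}
where $\chi$ runs over the weights of $\bN$, $\alpha$ over the roots of $\bG$, and $k$ over integers. Moving $\su^\nu$ past a factor of $m_{\nu'}$ adds $\langle\chi,\nu\rangle$ or $\langle\alpha,\nu\rangle$ to $k$. When the signs agree the ranges of $k$ therefore fit together, giving
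\begin{equation}\label{eq: mult}
m_\nu m_{\nu'}=m_{\nu+\nu'}\quad\text{if $\langle\beta,\nu\rangle\langle\beta,\nu'\rangle\ge0$ for every root or weight $\beta$.}
\end{equation}

\subsection{Minuscule monopole operators}
For $S\subset\Omega$ and $f\in\Lambda_S$, put $M_S^\pm(f)=M_{\pm\eps_S}(f)$. These are the \textbf{dressed minuscule monopole operators} that we will use. Those with $|S|=1$ are
\[
\sF_i(g)=\sum_{a\in\Omega_i}g(w_a)\,m_{\eps_a},\qquad
\sE_i(g)=\sum_{a\in\Omega_i}g(w_a)\,m_{-\eps_a},\qquad g\in R[x].
\]
Define
\[
\gamma_{ij}(x)=\begin{cases}1/x& \text{if } i=j,\\ -x-\hbar/2& \text{if } i\to j,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad p_a=\prod_{k:\,i_k=\bar a}(w_a-z_k-\hbar/2).
\]
Then \eqref{eq: m} specializes to
\begin{equation}\label{eq: minuscule}
m_{\eps_S}=\prod_{a\in S,\,b\notin S}\gamma_{\bar a\bar b}(w_a-w_b)\;\su^{\eps_S},\qquad
m_{-\eps_S}=\prod_{a\in S,\,b\notin S}\gamma_{\bar b\bar a}(w_b-w_a)\prod_{a\in S}p_a\;\su^{-\eps_S}.
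\end{equation}

\subsection{The quantized Coulomb branch algebra}
Let $\Gr=\bG((t))/\bG[[t]]$, and let $\cR\to\Gr$ be the space of classes $[g,s]\in\bG((t))\times^{\bG[[t]]}\bN[[t]]$ with $gs\in\bN[[t]]$. The \textbf{quantized Coulomb branch algebra} is
\[
\cA=H_*^{(\bG[[t]]\times\bF)\rtimes\CC^\times}(\cR)
\]
under convolution, where $\CC^\times$ rotates the loop and scales $\bN$ with weight $\frac12$. It is graded by half the homological degree, with the sign chosen so that $\deg\hbar=1$. We put $\cA_{\hbar=1}=\cA/(\hbar-1)$.

\begin{Theorem}[\cite{BFN1,BFN2}]\label{thm: BFN}
Localization at torus fixed points embeds $\cA$ as an $R$--subalgebra of $\sD$, in such a way that:
\begin{enumerate}
\item[(a)] $\cA$ contains $\Lambda_\Omega$ and all $M_S^\pm(f)$;
\item[(b)] the leading part of any nonzero element of $\cA$ is a finite sum of operators $M_\nu(f)$, with $f\in P^{\Sigma_\nu}$ and with all $\nu$ of the same norm.
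\end{enumerate}
\end{Theorem}

For the embedding and for (a), see \cite[Remark 5.23]{BFN1} and \cite[Appendix A(i)--(ii)]{BFN2}. Part (b) is the description of the associated graded of $\cA$ in \cite[Section 6]{BFN1}. Since we have phrased it in terms of the norm, we explain the translation. The orbits $\Gr^\nu=\bG[[t]]t^\nu$ with $\|\nu\|^2\le d$ form a closed subset of $\Gr$, in which those with $\|\nu\|^2=d$ are open. Given a nonzero class, take the least $d$ such that it is supported over this subset. Over $\Gr^\nu$ the space $\cR$ is a vector bundle $\cR_\nu$, with equivariant homology $P^{\Sigma_\nu}[\cR_\nu]$. So over the open orbits our class restricts to classes $f_\nu[\cR_\nu]$, not all zero. By localization on the smooth variety $\Gr^\nu$, its coefficient of $\su^\nu$ is
\[
f_\nu\cdot\frac{\operatorname{eu}\big(t^\nu\bN[[t]]/(t^\nu\bN[[t]]\cap\bN[[t]])\big)}{\operatorname{eu}(T_{t^\nu}\Gr^\nu)},
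\]
and similarly at the $\Sigma$--conjugates of $\nu$. This ratio of Euler classes is the fraction in \eqref{eq: m}.

\section{Generators for quiver gauge theories}

We now prove Theorem \ref{thm B}, working entirely inside $\sD$, and then deduce Theorem \ref{thm A}.

\subsection{Generation by minuscules}

\begin{Proposition}\label{prop: minuscules}
The algebra $\cA$ is generated by $\Lambda_\Omega$ and the $M_S^\pm(f)$, for $S\subset\Omega$ and $f\in\Lambda_S$.
\end{Proposition}

\begin{proof}
By Theorem \ref{thm: BFN} and induction on $\|\nu\|^2$, it suffices to write each $M_\nu(f)$ as a polynomial in these elements, modulo terms of norm less than $\|\nu\|$.

Slice $\nu$ into layers. Let $S^1,\dots,S^n$ be the nonempty sets $\{a:\nu_a\ge l\}$ for $l=1,2,\dots$, followed by the nonempty sets $\{a:\nu_a\le -l\}$ for $l=1,2,\dots$. Put $\omega_k=\eps_{S^k}$ for sets of the first kind and $\omega_k=-\eps_{S^k}$ for sets of the second kind. Then $\nu=\sum_k\omega_k$. No root or weight takes strictly opposite signs on two of the $\omega_k$, so $m_{\omega_1}\cdots m_{\omega_n}=m_\nu$ by \eqref{eq: mult}.

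For $f_0\in\Lambda_\Omega$ and $f_k\in\Lambda_{S^k}$, expand the product $f_0M_{\omega_1}(f_1)\cdots M_{\omega_n}(f_n)$. There is one term for each tuple of conjugates $\omega'_k\in\Sigma\omega_k$, and it is a multiple of $\su^{\sum\omega'_k}$. Layers of the same sign have nested supports and layers of opposite signs have disjoint supports, so $\omega_k'\cdot\omega'_l\le\omega_k\cdot\omega_l$ for all $k,l$. Hence $\|\sum\omega'_k\|\le\|\nu\|$. Equality holds exactly when the supports of the $\omega_k'$ are nested and disjoint in the same way, that is, when a single $\sigma\in\Sigma$ takes $(\omega_k)$ to $(\omega_k')$. The stabilizer of the tuple $(\omega_k)$ is $\Sigma_\nu$. Thus, modulo terms of smaller norm,
\[
f_0M_{\omega_1}(f_1)\cdots M_{\omega_n}(f_n)\equiv M_\nu(f_0\tilde f_1\cdots\tilde f_n),
\]
where $\tilde f_k$ is the conjugate of $f_k$ by $\su^{\omega_1+\dots+\omega_{k-1}}$.

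Since $\omega_1+\dots+\omega_{k-1}$ is constant on $S^k$, the element $\tilde f_k$ can be any element of $\Lambda_{S^k}$. So the products $f_0\tilde f_1\cdots\tilde f_n$ span the ring generated by $\Lambda_\Omega$ and the $\Lambda_{S^k}$. Taking differences, we see that this ring contains the power sums of each colour over each level set of $\nu$. It is therefore all of $P^{\Sigma_\nu}$.
\end{proof}

\subsection{A residue formula}
Let $\zeta_{ij}(x)=\gamma_{ij}(x)\gamma_{ji}(-x-\hbar)$. This equals $-1/\big(x(x+\hbar)\big)$ if $i=j$, equals $\pm(x+\hbar/2)$ if $i\sim j$, and equals $1$ otherwise. For $i\in I$ and $T\subset\Omega$, put
\begin{equation}\label{eq: phi}
\phi_{i,T}(x)=\prod_{b\in T}\zeta_{i\bar b}(x-w_b)
=\pm\frac{\prod_{j\sim i}\prod_{b\in T_j}(x-w_b+\hbar/2)}{\prod_{b\in T_i}(x-w_b)(x-w_b+\hbar)}.
\end{equation}
For $g\in R[x]$, let $\rho_{i,T}(g)$ be the coefficient of $x^{-1}$ in the expansion of $g\phi_{i,T}$ at $x=\infty$. Equivalently, it is the sum of the residues of $g\phi_{i,T}$ at its finite poles. The numerator and denominator in \eqref{eq: phi} are monic polynomials over $\Lambda_T$, so $\rho_{i,T}(g)\in\Lambda_T$. Finally, write $g^-(x)=g(x-\hbar)$.

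\begin{Lemma}\label{lem: residue}
Suppose that $T$ is obtained from $S$ by adding one element of colour $i$. Then for all $g\in R[x]$,
\[
M_S^+(1)\,\sF_i(g^-)-\sF_i(g)\,M_S^+(1)=\hbar\,M_T^+\big(\rho_{i,T}(g)\big).
\]
\end{Lemma}

\begin{proof}
Abbreviate $m_{\eps_U}$ to $m_U$ and $m_{\eps_a}$ to $m_a$. The left-hand side is the sum, over all $\Sigma$--conjugates $S'$ of $S$ and all $a\in\Omega_i$, of
\[
X_{S',a}=m_{S'}\,g(w_a-\hbar)\,m_a-g(w_a)\,m_a\,m_{S'}.
\]

If $a\in S'$, then $m_{S'}\,g(w_a-\hbar)=g(w_a)\,m_{S'}$, and $m_{S'}$ commutes with $m_a$ by \eqref{eq: mult}. So $X_{S',a}=0$.

If $a\notin S'$, put $T'=S'\cup\{a\}$, and multiply $m_a$ and $m_{S'}$ in either order using \eqref{eq: minuscule}. The factors involving a variable outside $T'$ are not shifted, and they make up $m_{T'}$. Each $b\in S'$ contributes two more factors. These are $\gamma_{i\bar b}(w_a-w_b)\gamma_{\bar bi}(w_b-w_a-\hbar)$ in $m_am_{S'}$, and $\gamma_{\bar bi}(w_b-w_a)\gamma_{i\bar b}(w_a-w_b-\hbar)$ in $m_{S'}m_a$. Thus
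\[
m_am_{S'}=\phi_{i,S'}(w_a)\,m_{T'},\qquad m_{S'}m_a=\phi_{i,S'}(w_a-\hbar)\,m_{T'}.
\]
As $m_{S'}$ commutes with $w_a$, we obtain
\[
X_{S',a}=\big[(g\phi_{i,S'})(w_a-\hbar)-(g\phi_{i,S'})(w_a)\big]\,m_{T'}.
\]
On the other hand,
\[
\hbar\,\phi_{i,T'}(x)=\Big(\frac1{x-w_a+\hbar}-\frac1{x-w_a}\Big)\phi_{i,S'}(x),
\]
so the expression in square brackets is the sum of the residues of $\hbar g\phi_{i,T'}$ at $w_a-\hbar$ and $w_a$. For fixed $T'$, these points run once through the finite poles as $a$ runs through $T'_i$. Hence the terms belonging to $T'$ add up to $\hbar\rho_{i,T'}(g)\,m_{T'}$. Summing over the conjugates $T'$ of $T$ gives the right-hand side.
\end{proof}

\subsection{Generation by first-order operators}

\begin{Proposition}\label{prop: induction}
Let $\cB\subset\sD$ be a subalgebra which is closed under $\{\ ,\ \}$ and contains $\Lambda_\Omega$ and all $\sF_i(g)$. If $\hbar^{-1}\in\cB$, or if $Q$ has finite ADE type, then $M_T^+(f)\in\cB$ for all $T\subset\Omega$ and $f\in\Lambda_T$.
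\end{Proposition}

\begin{proof}
We use induction on $|T|$, the case $T=\varnothing$ being trivial. Let $T\neq\varnothing$, and consider the $R$--module
\[
J=\{f\in\Lambda_T: M_T^+(f)\in\cB\}.
\]
Given $k\ge1$, choose $q\in\CC[\hbar,x]$ with $q(x+\hbar)-q(x)=\hbar x^k$ (a multiple of a homogenized Bernoulli polynomial). Then
\[
\Big\{M_T^+(f),\ \sum_{a\in\Omega_i}q(w_a)\Big\}=M_T^+\Big(f\sum_{a\in T_i}w_a^k\Big),
\]
so $J$ is an ideal of $\Lambda_T$. Next, if $T_i\ne\varnothing$, remove an element of colour $i$ from $T$ to get $S$. By Lemma \ref{lem: residue} and the inductive hypothesis,
\[
M_T^+\big(\rho_{i,T}(g)\big)=\big\{M_S^+(1),\sF_i(g)\big\}-M_S^+(1)\,\sF_i\Big(\frac{g-g^-}{\hbar}\Big)\ \in\ \cB,
\]
since $(g-g^-)/\hbar\in R[x]$. Thus $\rho_{i,T}(g)\in J$ for all $g$, whenever $T_i\neq\varnothing$. It remains to deduce that $1\in J$.

\smallskip
\emph{Suppose that $Q$ has finite ADE type.} Put $d_i=2|T_i|-\sum_{j\sim i}|T_j|$. The Cartan matrix is positive definite, so $\sum_i|T_i|\,d_i>0$. Hence there is an $i$ with $T_i\ne\varnothing$ and $d_i\ge1$. By \eqref{eq: phi}, the expansion of $\phi_{i,T}$ at infinity begins with $\pm x^{-d_i}$. Therefore $J$ contains $\rho_{i,T}(x^{d_i-1})=\pm1$.

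\smallskip
\emph{Suppose that $\hbar^{-1}\in\cB$.} It is then enough to show that $J$ contains a power of $\hbar$. If it does not, the Nullstellensatz provides complex values of $\hbar$, the $z_k$ and the $w_b$ for $b\in T$, with $\hbar\neq0$, at which all elements of $J$ vanish. Choose $a\in T$ with $\operatorname{Re}(w_a/\hbar)$ maximal, and let $i=\bar a$. At these values $\rho_{i,T}(x^k)=0$ for all $k\ge0$, which means that $\phi_{i,T}(x)$ specializes to a polynomial. But the denominator in \eqref{eq: phi} vanishes at $x=w_a$, whereas the numerator does not, because $\operatorname{Re}\big((w_a-w_b+\hbar/2)/\hbar\big)\ge\frac12$ for all $b\in T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
By Proposition \ref{prop: induction}, $\cB$ contains all $M_T^+(f)$. For the negative operators, consider the $R$--algebra automorphism $\theta$ of $\sD$ given by
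\[
\theta(w_a)=-w_a,\qquad\theta(\su^{\eps_a})=p_a\,\su^{-\eps_a}.
\]
It commutes with $\Sigma$ and preserves each $\Lambda_T$. By \eqref{eq: minuscule}, it takes the operator $M_T^+(f)$ of the opposite quiver to the operator $M_T^-(\theta f)$ of $Q$. Since $\cB$ contains all $\sE_i(g)$, Proposition \ref{prop: induction} applies to the opposite quiver and the subalgebra $\theta^{-1}(\cB)$. Hence $\cB$ contains all $M_T^-(f)$ too, and Proposition \ref{prop: minuscules} gives $\cA\subset\cB$.
\end{proof}

\begin{Remark}
The hypothesis on $\hbar$ or on $Q$ cannot be dropped. Let $Q$ be an oriented triangle, with all $\dim V_i=1$ and $W=0$, and let $\mathfrak m=(\hbar,w_1,w_2,w_3)\subset P$. The subalgebra $\CC\oplus\bigoplus_\nu\mathfrak m\,\su^\nu$ is closed under $\{\ ,\ \}$, because $\mathfrak m^2\cap\hbar P=\hbar\mathfrak m$. It contains $\Lambda_\Omega$ and all $\sE_i(g),\sF_i(g)$, but not $M^+_\Omega(1)=\su^{(1,1,1)}$. So the Poisson generation proposed in \cite[Conjecture 3.8]{W} does not hold for all simple quivers. A related failure of surjectivity is noted in the introduction of \cite{MW}.
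\end{Remark}

\subsection{Relationship to truncated shifted Yangians}\label{sec: Yangians}
Let $Y_\mu$ be the \textbf{shifted Yangian} over $\CC[z_1,\dots,z_N]$, as defined in \cite[Appendix B]{BFN2} in finite type and in \cite[Section 4]{KTWWY} in general, with the normalization of \cite[Section 3.4]{W}. It has generators $A_i^{(r)},E_i^{(r)},F_i^{(r)}$ for $i\in I$ and $r\ge1$; we will not need its relations. These references give a representation of $Y_\mu$ by difference operators, going back to \cite{GKLO,KWWY}. It is obtained by setting $\hbar=1$ in
\begin{equation}\label{eq: GKLO}
A_i^{(r)}\mapsto(-1)^re_r(w_a:a\in\Omega_i),\qquad
E_i^{(r)}\mapsto\pm\sE_i(x^{r-1}),\qquad
F_i^{(r)}\mapsto\pm\sF_i\big((x+\hbar)^{r-1}\big),
\end{equation}
where $e_r$ is the $r$th elementary symmetric polynomial. The \textbf{truncated shifted Yangian} $Y_\mu^\lambda$ is by definition the image of this representation. The embedding of Theorem \ref{thm: BFN} is equally available at $\hbar=1$ \cite[Appendix A(i)--(ii)]{BFN2}, and it makes $Y_\mu^\lambda$ a subalgebra of $\cA_{\hbar=1}$.

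Let $\cY\subset\cA$ be the $R$--subalgebra generated by the right-hand sides of \eqref{eq: GKLO}, so that its image in $\cA_{\hbar=1}$ is $Y_\mu^\lambda$. The dressings in \eqref{eq: GKLO} are monic of degree $r-1$, so $\cY$ contains all $\sE_i(g)$ and $\sF_i(g)$, as well as $\Lambda_\Omega$.

\begin{proof}[Proof of Theorem \ref{thm A}(a)]
Theorem \ref{thm B} applies to $\cB=\cY[\hbar^{-1}]$. So for each $y\in\cA$ there is a $k\geq 0$ with $\hbar^ky\in\cY$. Setting $\hbar=1$ gives $Y_\mu^\lambda=\cA_{\hbar=1}$.
\end{proof}

Now let $Q$ have finite ADE type. Give $Y_\mu$ the PBW filtration of \cite[Section 5.4]{FKPRW}, with the degrees chosen as in \cite[Appendix B(vii)]{BFN2}, and give $Y_\mu^\lambda$ the quotient filtration. Their Rees algebras are $\bY_\mu$ and $\bY_\mu^\lambda$. We use two standard facts.
\begin{enumerate}
\item[(i)] The algebra $\bY_\mu/\hbar\bY_\mu=\operatorname{gr}Y_\mu$ is commutative \cite[Proposition 5.7]{FKPRW}.
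\item[(ii)] The formulas \eqref{eq: GKLO} define a homomorphism of graded $R$--algebras $\bPhi:\bY_\mu\to\cA$, which specializes at $\hbar=1$ to the representation above \cite[Theorem B.18]{BFN2}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm A}(b)]
The image of $\bPhi$ contains $\cY$, and by (i) it is closed under $\{\ ,\ \}$. By Theorem \ref{thm B}, $\bPhi$ is surjective. Since $\bPhi$ is graded, the $k$th filtered piece of $Y_\mu^\lambda$ is therefore the image in $\cA_{\hbar=1}$ of the degree $k$ component $\cA_k$. The map $\cA_k\to\cA_{\hbar=1}$ is injective: as $\hbar$ is not a zero divisor, no nonzero multiple of $\hbar-1$ is homogeneous. Hence $\bY_\mu^\lambda\cong\bigoplus_k\cA_k=\cA$ as graded $\CC[\hbar]$--algebras.
\end{proof}

\end{document}
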